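# A short proof of Baek's theorem on the Chow characteristic image of Spin(10)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baek determined the image of $\mathrm{CH}(B\mathrm{Spin}(10))\to \mathrm{CH}(BT)$. We give a short proof of his theorem. The lower bound is one sum over sixteen fixed points. The upper bound follows from a parity lemma: a Steenrod-stable space of polynomials over $\mathbb F_2$ concentrated in even degrees consists of squares. No generators of the integral Weyl invariants are needed. The same lemma determines the mod-two image for $\mathrm{Spin}(m)$ for every $m\ge7$ with $m\not\equiv2\pmod 4$.

## 1. Introduction

### The theorem

Let $G=\mathrm{Spin}(10)$ be the split spin group over a field, with standard split maximal torus $T$ and Weyl group $W$. We use Chow rings of classifying spaces and equivariant Chow rings as in [T1, EG1], and write $\mathrm{Ch}=\mathrm{CH}/2$. Let
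$$\Phi:\mathrm{CH}(BG)\to \mathrm{CH}(BT)^W,\qquad \varphi:\mathrm{Ch}(BG)\to \mathrm{Ch}(BT)^W$$
be the restriction maps, and let $\rho:\mathrm{CH}(BT)^W\to \mathrm{Ch}(BT)^W$ be reduction modulo two. We have
$$\mathrm{CH}(BT)=\mathbb Z[z,x_1,\dots,x_5]/(2z-x_1-\dots-x_5).$$

Put $x_I=\sum_{i\in I}x_i$. The group $W$ is generated by the permutations of the $x_i$ and the sign changes $\varepsilon_I$ with $|I|$ even. Here $\varepsilon_I$ negates the $x_i$ with $i\in I$ and sends $z$ to $z-x_I$. Let $S$ be the half-spin representation whose sixteen weights are the $z-x_I$ with $|I|$ even.

In $\mathrm{Ch}(BT)$, let $c_i$ be the $i$-th elementary symmetric polynomial in the $x_j$, so that $c_1=0$. Let $t=\varphi(c_{16}(S))$. Put
$$A=\mathbb F_2[c_2,c_3,c_4,c_5],\qquad B=\mathbb F_2[c_2^2,c_3^2,c_4^2]+c_5A .$$

On a polynomial ring over $\mathbb F_2$ with generators of degree one, the total Steenrod operation $\mathrm{St}$ is the ring endomorphism sending each linear form $y$ to $y+y^2$. Its component raising degree by $i$ is $\mathrm{St}^i$. Let $M\subset A$ be the smallest graded $\mathrm{St}$-stable subring containing
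$$c_2^2,\quad c_3^2,\quad c_4^2,\quad c_5,\quad c_2c_3c_5 .$$

**Theorem** (Baek [B1, Theorem 1.3]). *We have $M=B$, and*
$$\operatorname{Im}\varphi=M[t],\qquad \operatorname{Im}\Phi=\rho^{-1}(M[t]).$$
*Restriction to $T$ identifies $\mathrm{CH}(BG)/\mathrm{torsion}$ with $\rho^{-1}(M[t])$.*

The equality $M=B$ is implicit in [B1, Lemmas 4.2 and 4.3]. Baek assumes that the characteristic is not two. The proof below works over any field, with Primozic's Steenrod operations in characteristic two.

### Previous work

Karpenko [K1] used Steenrod stability to constrain the image for spin groups. In [K2] he showed that the mod-two image for $\mathrm{Spin}(m)$ is the ring of squares of invariants for small $m\not\equiv 2\pmod 4$; the list given in [B1] is $m=7,8,9,11,12,13$. He also showed that $c_5$ lies in the image for $m=10$.

The only proof of the Theorem that I know of is the one in [B1]. It has two parts.

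- **Lower bound.** Baek passes to the special Clifford group and pushes classes forward from a resolution of the affine cone over the spinor variety. He evaluates the push-forward using the normal bundle of the punctured cone, Demazure operators and a Bott–Samelson resolution. This gives $c_2c_3c_5$, which he combines with Karpenko's class $c_5$ and Steenrod operations.
- **Upper bound.** He starts from a bound in terms of recursively defined integral Weyl invariants [K2, Proposition 2.1] and computes their reductions modulo two. He then finds a normal form modulo $M$ and eliminates the residues with $\mathrm{St}^1$ and $\mathrm{St}^3$. The variable $t$ is handled by computing the low Chern classes of $S$.

### What is new

The upper bound gets a different proof. After setting $x_5=0$, an element of $W$ acts as $-1$. The image therefore lies in even degrees, and Lemma 2 shows that it consists of squares. This replaces all the steps of the upper bound listed above, including the cited bound.

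For the lower bound we push forward the same Chern class that appears in [B1, Lemma 3.2], but we work on $G/P$ itself and evaluate the result by polynomial interpolation. This produces the whole ideal $c_5A[t]$ at once. The cone, the Clifford group, Demazure operators and Karpenko's result on $c_5$ are not needed.

The short passage from $\varphi$ to $\Phi$ is the same as in [B1]. No result of [B1, B2, K1, K2] is used. Section 6, which is not needed for the Theorem, extends Karpenko's theorem to all $m\ge 7$ with $m\not\equiv2\pmod4$ and recovers Baek's spinor-cone formula.

### Standard results used

Besides the formal properties of equivariant Chow rings, we use three facts. The first and third are also used in [B1].

**(F1) Steenrod operations** ([Br]; [P] in characteristic two). The mod-two Chow rings of smooth quasi-projective varieties carry a multiplicative total Steenrod operation. It commutes with pull-backs and sends a divisor class $y$ to $y+y^2$. Hence, for any split reductive group, $\operatorname{Im}\varphi$ is a graded $\mathrm{St}$-stable subring of $\mathrm{Ch}(BT)$.

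**(F2) The fixed-point formula** [EG2, Corollary 1]. Let a split torus $T$ act with isolated rational fixed points on a smooth complete variety $X$. The push-forward of $a\in \mathrm{CH}_T(X)$ to $\mathrm{CH}(BT)$ is $\sum_{p\in X^T}a|_p/e_p$, where $e_p$ is the product of the tangent weights at $p$. The sum is taken in the fraction field of $\mathrm{CH}(BT)$.

**(F3) The torsion index** [T2, Theorems 0.1 and 1.3(1)]. The torsion index of $\mathrm{Spin}(10)$ is $2$, and it kills the kernel and cokernel of $\Phi$. This is used only for the integral statement.

## 2. Two lemmas on polynomials

For $n\ge3$, put
$$D_n=\mathbb F_2[z,x_1,\dots,x_n]/(x_1+\dots+x_n).$$
This is a polynomial ring in $z,x_1,\dots,x_{n-1}$. We again write $c_i$ for the elementary symmetric polynomials in $x_1,\dots,x_n$. Let $H_n$ be the $\mathbb F_2$-span of the $x_i$. It has $2^{n-1}$ elements, and it acts on $D_n$ by the translations $z\mapsto z+h$, fixing the $x_i$.

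The first lemma is known (compare [K2, Proposition 3.2]). We include the standard Galois-theoretic argument.

**Lemma 1.** *Let $H\subset H_n$ be an $\mathfrak S_n$-stable subgroup, and put $t_H=\prod_{h\in H}(z+h)$. Then $c_2,\dots,c_n,t_H$ are algebraically independent and generate $D_n^{H\rtimes\mathfrak S_n}$.*

*Proof.* The ring $C=\mathbb F_2[c_2,\dots,c_n,t_H]$ consists of invariants. The $x_i$ are the roots of a monic polynomial of degree $n$ over $C$, and $z$ is a root of the monic polynomial $\prod_{h\in H}(X+h)-t_H$ over $C[x_1,\dots,x_n]$. So $D_n$ is integral over $C$, and the extension of fraction fields has degree at most $n!\,|H|$. In particular, the $n$ generators of $C$ are algebraically independent, and $C$ is integrally closed.

The group $H\rtimes\mathfrak S_n$ has order $n!\,|H|$, and it acts faithfully because the $x_i$ are distinct. Its fixed field is therefore $\operatorname{Frac}C$. Finally, $D_n\cap\operatorname{Frac}C=C$ by integrality. ∎

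Write $t_n=t_{H_n}$. In $\mathrm{Ch}(BT)=D_5$, two subsets give the same $x_I$ exactly when they are equal or complementary. Thus $I\mapsto x_I$ is a bijection from the even subsets onto $H_5$. It follows that $W$ acts as $H_5\rtimes\mathfrak S_5$, that $t=t_5$, and that
$$\mathrm{Ch}(BT)^W=A[t].\tag{1}$$

**Lemma 2 (parity lemma).** *Let $Q\subset\mathbb F_2[y_1,\dots,y_r]$ be a $\mathrm{St}$-stable graded subspace that is zero in odd degrees. Then every element of $Q$ is the square of a polynomial.*

*Proof.* Let $f\in Q$ and put $g=\mathrm{St}(f)=f(y_1+y_1^2,\dots,y_r+y_r^2)$. Write $\partial_j=\partial/\partial y_j$. All monomials of $g$ have even degree, so Euler's identity gives
$$\sum_j y_j\,\partial_jg=0 .$$
By the chain rule, $\partial_jg=\mathrm{St}(\partial_jf)$. This is a polynomial in the $y_k+y_k^2$, so it is unchanged when a single variable $y_i$ is replaced by $y_i+1$. Make this replacement in the displayed identity and subtract the original. The result is $\mathrm{St}(\partial_if)=\partial_ig=0$.

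The map $\mathrm{St}$ is injective, since it preserves the lowest-degree component of a polynomial. Hence $\partial_if=0$ for all $i$. So every exponent in $f$ is even, and $f$ is a square. ∎

Lemma 2 is in the spirit of the detection of $p$-th powers by Milnor derivations in Adams–Wilkerson [AW]. Odd degree is used as an obstruction for individual classes in [B2, Lemma 3.1], where it is derived from generators of the integral invariants.

## 3. The lower bound: $B[t]\subset\operatorname{Im}\varphi$

The class $t$ lies in the image by definition. The total Chern class of the vector representation restricts to $\prod_i(1-x_i^2)$, so the $c_i^2$ lie in the image too. It remains to show that $c_5u\in\operatorname{Im}\varphi$ for every $u\in A[t]$.

Let $U$ be the maximal isotropic subspace of the vector representation with weights $x_1,\dots,x_5$. Its stabilizer $P\subset G$ is a parabolic subgroup with Weyl group $\mathfrak S_5$. It preserves the highest-weight line $\ell\subset S$, which has weight $z$. The $T$-fixed points of $G/P$ are the sixteen points $\varepsilon_IP$. The product of the tangent weights at the base point is $e=\prod_{i<j}(-x_i-x_j)$.

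Let $\pi_*:\mathrm{CH}(BP)=\mathrm{CH}_G(G/P)\to \mathrm{CH}(BG)$ be the push-forward. It commutes with restriction from $G$ to $T$, so (F2) gives
$$\Phi(\pi_*a)=\sum_{|I|\text{ even}}\frac{\varepsilon_I(a|_T)}{\varepsilon_I(e)} .$$
Every denominator reduces modulo two to the same nonzero element
$$\delta=\prod_{i<j}(x_i+x_j)$$
of the domain $D_5$. We may therefore clear denominators, reduce modulo two and cancel powers of $\delta$. This gives
$$\delta\cdot\varphi(\pi_*a)=\sum_{h\in H_5}(a|_T)(z+h)\qquad\text{for } a\in \mathrm{Ch}(BP),\tag{2}$$
where $a|_T$ is viewed as a polynomial in $z$ over $\mathbb F_2[x_1,\dots,x_4]$.

Any $u\in A[t]$ is the restriction of a class $\tilde u\in \mathrm{Ch}(BP)$, namely a polynomial in the $c_i(U)$ and $c_{16}(S)$. Take $a=\tilde u\cdot c_{15}(S/\ell)$. Since $u$ is invariant under translations, the right side of (2) is $u\,\sigma(z)$, where
$$\sigma(z)=\sum_{h\in H_5}\ \prod_{h'\in H_5\setminus\{h\}}(z+h').$$

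The polynomial $\sigma$ has degree at most $15$ in $z$. At each of the sixteen points $z\in H_5$ only one summand survives, and its value is the product of the nonzero elements of $H_5$. So $\sigma$ is constant and equal to this product.

The fifteen nonzero elements of $H_5$ are the five $x_i$ and the ten $x_i+x_j$. Hence $\sigma=c_5\delta$. Cancelling $\delta$ in (2) gives
$$\varphi(\pi_*a)=c_5u. \qquad ∎$$

## 4. The upper bound: $\operatorname{Im}\varphi\subset B[t]$

The element $w=\varepsilon_{\{1,2,3,4\}}\in W$ negates $x_1,\dots,x_4$, fixes $x_5$, and sends $z$ to $x_5-z$. So it acts as $(-1)^d$ on the degree-$d$ part of the torsion-free ring
$$\mathrm{CH}(BT)/(x_5)=\mathbb Z[z,x_1,x_2,x_3].$$
Every homogeneous element of odd degree in $\mathrm{CH}(BT)^W$ therefore vanishes modulo $x_5$.

Let $q:D_5\to D_4$ be the map that sets $x_5=0$. Homogeneous elements of $\operatorname{Im}\varphi$ are reductions of homogeneous integral invariants, so $q(\operatorname{Im}\varphi)$ is zero in odd degrees. It is $\mathrm{St}$-stable by (F1), because $q$ commutes with $\mathrm{St}$. By Lemma 2, it consists of squares.

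Now let $f\in\operatorname{Im}\varphi$. By (1), we can write
$$f=p(c_2,c_3,c_4,t)+c_5f'$$
with $p$ a polynomial and $f'\in A[t]$. The map $q:H_5\to H_4$ is onto and two-to-one, so $q(t)=t_4^2$. Hence, for some $g\in D_4$,
$$p(c_2,c_3,c_4,t_4^2)=q(f)=g^2 .$$

The left side is invariant under $H_4\rtimes\mathfrak S_4$. Square roots in $D_4$ are unique, so $g$ is invariant too. By Lemma 1, $g$ is a polynomial in the algebraically independent elements $c_2,c_3,c_4,t_4$. It follows that $c_2,c_3,c_4$ occur in $p$ only with even exponents. Thus $f\in B[t]$. ∎

## 5. End of the proof

We have proved that $\operatorname{Im}\varphi=B[t]$. It remains to match this with the definition of $M$ and to pass to integral coefficients.

**The equality $M=B$.** The ring $A$ is $\mathrm{St}$-stable, because $\mathrm{St}$ preserves symmetric polynomials. So $B=A\cap\operatorname{Im}\varphi$ is a graded $\mathrm{St}$-stable ring. It contains the five defining elements of $M$, and therefore $M\subset B$.

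For the converse we must show that $c_5A\subset M$. Since $c_1=0$, the usual Wu formulas read
$$\mathrm{St}(c_2)=c_2+c_3+c_2^2,\qquad \mathrm{St}(c_3)=c_3+(c_2c_3+c_5)+c_3^2,$$
$$\mathrm{St}(c_5)=c_5(1+c_2+c_3+c_4+c_5).$$
The last formula shows that $M$ contains $c_2c_5$ and $c_3c_5$, besides $c_5$ and $c_2c_3c_5$. Multiplying these four elements by $\mathbb F_2[c_2^2,c_3^2,c_5]$ gives
$$c_5A'\subset M,\qquad\text{where } A'=\mathbb F_2[c_2,c_3,c_5].$$

For $a\in\mathbb F_2[c_2,c_3]$, the first two formulas give $\mathrm{St}^i(a)\in A'$ for all $i$. Hence
$$\mathrm{St}^4(c_5a)=c_5\bigl(c_4a+c_3\,\mathrm{St}^1a+c_2\,\mathrm{St}^2a+\mathrm{St}^4a\bigr)\in c_4c_5a+c_5A',$$
and so $c_4c_5a\in M$. Multiplying by powers of $c_5$ gives $c_4c_5A'\subset M$. Since $A=\sum_{k\ge0}c_4^{2k}(A'+c_4A')$ and $c_4^2\in M$, we obtain $c_5A\subset M$.

**The integral image.** Clearly $\operatorname{Im}\Phi\subset\rho^{-1}(\operatorname{Im}\varphi)$. Conversely, let $f\in \mathrm{CH}(BT)^W$ satisfy $\rho(f)\in\operatorname{Im}\varphi$. Then $f=\Phi(a)+2b$ for some $a\in \mathrm{CH}(BG)$ and $b\in \mathrm{CH}(BT)$. Since $2b$ is invariant and $\mathrm{CH}(BT)$ is torsion-free, $b$ is invariant. By (F3), $2b\in\operatorname{Im}\Phi$, and so $f\in\operatorname{Im}\Phi$.

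The kernel of $\Phi$ is torsion by (F3). It contains all torsion, because the target is torsion-free. This completes the proof of the Theorem. ∎

## 6. Two by-products

### Groups whose Weyl group contains $-1$

**Proposition 3.** *Let $G$ be a split reductive group whose Weyl group contains $-1$. Then every element of $\operatorname{Im}\varphi$ is the square of an element of $\mathrm{Ch}(BT)^W$. If $G=\mathrm{Spin}(m)$ with $m\ge7$ and $m\not\equiv2\pmod4$, then*
$$\operatorname{Im}\varphi=\{f^2: f\in \mathrm{Ch}(BT)^W\}.$$

*Proof.* There are no nonzero integral invariants of odd degree. By (F1) and Lemma 2, $\operatorname{Im}\varphi$ consists of squares. Their square roots are unique, hence invariant.

For the stated spin groups, $-1\in W$ and $\mathrm{Ch}(BT)=D_n$ with $n=\lfloor m/2\rfloor$. Let $I$ range over all subsets of $\{1,\dots,n\}$ if $m$ is odd, and over the even subsets if $4\mid m$. Then $W$ acts through $H\rtimes\mathfrak S_n$, where $H=\{x_I\}$. By Lemma 1, the invariant ring is $\mathbb F_2[c_2,\dots,c_n,t_H]$.

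In both cases the range of $I$ is closed under complements, so $I\mapsto x_I$ is two-to-one. The spin or half-spin representation with weights $z-x_I$ therefore has top Chern class restricting to $t_H^2$. The $c_i^2$ come from the vector representation. So the square of every invariant lies in the image. ∎

### The spinor-cone formula

Section 3 also proves [B1, Theorem 1.1]. Let $\Gamma=\Gamma^+(2n)$ be the split special Clifford group, with $n\ge4$ and $\mathrm{Ch}(BT_\Gamma)=\mathbb F_2[z,x_1,\dots,x_n]$. Define $S$, $\ell$, $U$, $P$ and $\pi$ as before. Let $J:\mathrm{Ch}(BP)\to \mathrm{Ch}(B\Gamma)$ be the equivariant push-forward along $\Gamma\times_P\ell\to S$, with source and target identified by homotopy invariance.

**Proposition 4** (Baek). *Every $u\in \mathrm{Ch}(BT_\Gamma)^W$ has a lift $\tilde u\in \mathrm{Ch}(BP)$, and every such lift satisfies*
$$J(\tilde u)|_{T_\Gamma}=u\prod_{|I|\text{ even},\ |I|\ge4}x_I .$$

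*Proof.* The class $u$ is symmetric in the $x_i$, so it lifts to a polynomial in $c_1(\ell)$ and the $c_i(U)$. The bundle $\Gamma\times_P\ell$ is a subbundle of $\Gamma/P\times S$ with quotient $\Gamma\times_P(S/\ell)$. Hence $J(\tilde u)=\pi_*\bigl(\tilde u\cdot c_{\rm top}(S/\ell)\bigr)$.

Formula (2) and the interpolation argument apply with $H_5$ replaced by the group $H=\{x_I:|I|\text{ even}\}$ of order $2^{n-1}$. They give
$$\prod_{i<j}(x_i+x_j)\cdot J(\tilde u)|_{T_\Gamma}=u\prod_{h\in H\setminus\{0\}}h .$$
Cancel the factors with $|I|=2$. ∎
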